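\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Irreducible 4-manifolds with free abelian $\pi_1$]{Irreducible exotic 4-manifolds with free abelian fundamental group and $b_2^+$ of either parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

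\subjclass[2020]{Primary 57R55; Secondary 57K40, 57K43}

\begin{abstract}
We construct infinitely many irreducible smooth structures on the connected sum of $\#_a\CP\#_b\CPbar$ with $S^1\times S^3$ or with $T^2\times S^2$, for all positive integers with $b\leq 5a$ and $a\leq 5b$ other than $a=b\leq 3$. The smallest examples have Euler characteristic three, and those with $a$ and $b$ odd are not almost complex for either orientation. The examples of non-zero signature become diffeomorphic to the standard connected sum after one stabilization. The main tool is a fiber sum along part of a genus two surface, which yields 4-manifolds with infinite cyclic fundamental group, odd $b_2^+$ and a symplectic double cover.
\end{abstract}

\maketitle

\section{Introduction.}

Write $Y_{a,b}=\#_a\CP\#_b\CPbar$. This paper asks which of the topological 4-manifolds
\[Y_{a,b}\cs(S^1\times S^3)\qquad\text{and}\qquad Y_{a,b}\cs(T^2\times S^2)\]
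carry irreducible smooth structures. Fintushel-Stern \cite{FS94} showed that a 4-manifold with infinite cyclic fundamental group can split off $S^1\times S^3$ topologically but not smoothly. Small irreducible symplectic 4-manifolds with free abelian fundamental group were later built by Baldridge-Kirk \cite{BK}, Akhmedov-Park \cite{AP2} and Torres \cite{Torres}. For the group $\Z$ and $a,b\geq 3$, their homeomorphism types are given by a theorem of Hambleton-Teichner \cite{HT}. Below this stable range, Bais-Torres-Zuddas \cite{BTZ} obtained infinite irreducible families on both manifolds for $a=2$ and $3\leq b\leq 6$. They also showed that the members of each family agree after a connected sum with $S^2\times S^2$.

Those examples are symplectic, or come from a symplectic 4-manifold by torus surgery. Hence $\chi+\sigma=2a$ is divisible by four, and $a$ is even. For fundamental groups with 2-torsion, the analogous restriction has been overcome by taking free quotients and detecting the smooth structure in a cover \cite{LLP,BSS,Tagliente}. Our main contribution is a construction that removes it for the groups $\Z$ and $\Z^2$. It produces 4-manifolds with a closed 2-form that is symplectic away from a Klein bottle. In the double cover the Klein bottle becomes a homologically essential torus, and the form can be perturbed to a symplectic one.

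\begin{thm}\label{main}
Let $a$ and $b$ be positive integers with $b\leq 5a$ and $a\leq 5b$, and suppose that $(a,b)$ is none of $(1,1)$, $(2,2)$, $(3,3)$. There are two sequences $\{M_p:p\in\N\}$ and $\{N_p:p\in\N\}$ of pairwise non-diffeomorphic closed smooth oriented 4-manifolds such that the following hold.
\begin{enumerate}
\item Every $M_p$ and every $N_p$ is irreducible.
\item $M_p$ is homeomorphic to $Y_{a,b}\cs(S^1\times S^3)$, and $N_p$ is homeomorphic to $Y_{a,b}\cs(T^2\times S^2)$.
\item The diffeomorphism types of $M_p\cs(S^2\times S^2)$ and $N_p\cs(S^2\times S^2)$ do not depend on $p$. If $a\neq b$, then
\begin{align*}
M_p\cs(S^2\times S^2)&\cong_{\mathcal C^\infty}Y_{a+1,b+1}\cs(S^1\times S^3),\\
N_p\cs(S^2\times S^2)&\cong_{\mathcal C^\infty}Y_{a+1,b+1}\cs(T^2\times S^2).
\end{align*}
\end{enumerate}
Suppose moreover that $a\leq b$. If $a$ is even, every $M_p$ and $N_p$ is minimal symplectic. If $a$ is odd, none of them is almost complex, but each has a minimal symplectic double cover.
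\end{thm}

\begin{remark}
To our knowledge, no irreducible example was known when $\min(a,b)=1$. The pair $(1,2)$ has Euler characteristic three, while the smallest value in \cite{BTZ} is five. In the notation $(a,b)=(2,k+1)$ of that paper, the values $2\leq k\leq 5$ are extended to $k=0$ and $2\leq k\leq 9$. For $k\geq2$ all members of our families are symplectic. Item (3) also identifies the stabilization with the standard smooth manifold.
\end{remark}

\begin{remark}
The two inequalities in Theorem \ref{main} say that $2\chi\geq 3|\sigma|$. The bound $b\leq 5a$ is necessary for the last assertion of the theorem, because a minimal symplectic 4-manifold with $b_2^+>1$ has $2\chi+3\sigma\geq0$ \cite{Taubes96}. We do not settle the three excluded pairs. The cases $a=b\geq4$, and only those, rely on recent simply connected examples of Baykur \cite{Baykur}. Smaller simply connected examples of signature zero appear in the preprint \cite{Pencils}, which is not used here.
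\end{remark}

Section \ref{prelim} collects the results that we quote, along with two lemmas on fillings of torus bundles. The partial fiber sum is introduced in Section \ref{partial}, and its building blocks are described in Section \ref{blocks}. Section \ref{construction} realizes all the pairs $(a,b)$. Stabilizations are studied in Section \ref{stab} and homeomorphism types in Section \ref{proto}. Theorem \ref{main} is proved in Section \ref{proof}.

All 4-manifolds are smooth and oriented. Homeomorphisms, diffeomorphisms, and symplectic and almost complex structures respect the orientation. We identify classes with their Poincar\'e duals.

\section{Preliminary results and construction tools.}\label{prelim}

\subsection{Classification up to homeomorphism}
Let $X$ be a closed 4-manifold whose fundamental group $\pi$ is $\Z$ or $\Z^2$, and put $\Lambda=\Z[\pi]$. Let $L(X)$ be the quotient of $\pi_2(X)$ by the radical of the equivariant intersection form $\lambda$. It is a projective $\Lambda$-module of rank $\chi(X)$ on which $\lambda$ is non-singular; see \cite[Corollary 4.4]{HKT} and \cite[Theorem 3.1]{BTZ}. It is \emph{extended} if it is isometric to $Q\otimes\Lambda$ for an integral form $Q$.

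We call a compact 4-manifold \emph{odd} if it contains an immersed sphere whose homology class has odd square. If the fundamental group is $\Z$, every mod 2 homology class of degree two is spherical, so odd means non-spin.

\begin{theorem}\label{class} Let $X$ be as above.
\begin{enumerate}
\item \textup{(Freedman-Quinn \cite{FQ}, Stong-Wang \cite{SW}, Hambleton-Kreck-Teichner \cite[Theorem A, Remark 1.4]{HKT}).} Suppose that $X$ is odd and $L(X)\cong Q\otimes\Lambda$, where $Q$ has rank $a+b$ and signature $a-b$ with $a,b\geq1$. Then $X$ is homeomorphic to $Y_{a,b}\cs(S^1\times S^3)$ if $\pi=\Z$, and to $Y_{a,b}\cs(T^2\times S^2)$ if $\pi=\Z^2$.
\item \textup{(Hambleton-Teichner \cite{HT}).} If $\pi=\Z$ and $b_2(X)-|\sigma(X)|\geq6$, then $L(X)$ is extended.
\end{enumerate}
\end{theorem}

\subsection{Symplectic sums and Seiberg-Witten invariants}
A closed 4-manifold is \emph{irreducible} if each of its smooth connected sum decompositions into two summands has a homotopy sphere as one summand. We write $K_X$ for the canonical class of a symplectic 4-manifold. In forming symplectic sums, we multiply the form on a summand by a non-zero constant, possibly negative, without comment.

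\begin{theorem}\label{tools}
\begin{enumerate}
\item \textup{(Gompf \cite{Gompf95}, Usher \cite{Usher}).} A fiber sum of two closed symplectic 4-manifolds along symplectic surfaces of square zero and positive genus is symplectic. Symplectic surfaces away from the gluing region remain symplectic. The sum is minimal if both summands are minimal and neither is an $S^2$-bundle.
\item \textup{(Kotschick \cite{Kotschick}).} A minimal symplectic 4-manifold with $b_2^+>1$ and residually finite fundamental group is irreducible.
\item \textup{(Taubes \cite{Taubes94}; see also \cite[Section 2.4]{GS}).} Let $X$ be symplectic with $b_2^+>1$. Then $K_X$ is a basic class, and so is $K_X-2e$ if $e$ is the class of a symplectic $(-1)$-sphere. If $k$ is a basic class and $C$ is a connected embedded surface with genus $g\geq1$ and $C^2\geq0$, then $2g-2\geq C^2+|k\cdot C|$.
\item \textup{(Fintushel-Stern \cite{FS98}, Taubes \cite{Taubes01}).} Let $b_2^+(X)>1$, let $H_1(X)$ be torsion-free, and let $T\subset X$ be a homologically essential torus of square zero. Knot surgery along $T$ with a knot $\kappa$ multiplies the Seiberg-Witten invariant by $\Delta_\kappa(\exp(2T))$, where $\Delta_\kappa$ is the symmetrized Alexander polynomial.
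\end{enumerate}
\end{theorem}

\subsection{Surgery on loops}\label{loops}
We use the following elementary facts; cf.\ \cite[Section 5.2]{GS}. Homotopic loops in a 4-manifold are isotopic. Surgery on a null-homotopic loop is a connected sum with an $S^2$-bundle over $S^2$. In an odd 4-manifold the framing of a surgery is immaterial, since dragging the loop across an odd sphere changes it.

We call the smooth manifolds $Y_{a,b}\cs(S^1\times S^3)$ \emph{standard}. A \emph{circle sum} $X\cs_{S^1}X'$ is the union of the exteriors of a loop in $X$ and a loop in $X'$. If $X'=Y_{a,b}\cs(S^1\times S^3)$ and its loop generates $\pi_1(X')$, then
\begin{equation}\label{circlesum}
X\cs_{S^1}X'\cong X\cs Y_{a,b},
\end{equation}
because every diffeomorphism of $S^1\times S^2$ extends over $S^1\times D^3$ \cite{Gluck}.

\subsection{Fillings of torus bundles}
For $w=\pm1$, let $\mathcal N_w$ be the mapping torus of the map $\rho_w$ of $S^1\times D^2\subset\C^2$, where $\rho_{1}$ is the identity and $\rho_{-1}$ conjugates both coordinates. The circle $S^1\times\{0\}$ sweeps out the \emph{core} of $\mathcal N_w$. This is a torus if $w=1$ and a Klein bottle if $w=-1$. The boundary $\partial\mathcal N_w$ is a torus bundle over the circle, and its fiber contains the curves
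\[\mu=S^1\times\{1\},\qquad \nu=\{1\}\times\partial D^2.\]
Let $E$ be a compact 4-manifold with boundary $\partial\mathcal N_w$. Put $E(\nu)=E\cup\mathcal N_w$. Let $E(\mu)$ be the filling by the corresponding mapping torus of $D^2\times S^1$, in which $\mu$ bounds a disk. The two fillings have the same Euler characteristic and signature.

For $w=1$ the next lemma is Moishezon's trick \cite{Moishezon,Gompf91,BS}, which is also used in \cite{BTZ}, and the plumbing in its proof is a Montesinos twin \cite{Montesinos}.

\begin{lemma}\label{twin}
There is a closed 4-manifold $E^*$ with embedded spheres $f_\mu$ and $f_\nu$ of square zero such that, for $\gamma=\mu,\nu$, the manifold $E^*$ is obtained from $E(\gamma)$ by surgery on the central circle of one solid torus of the filling, with belt sphere $f_\gamma$. Away from this surgery, the other sphere coincides with the core of the filling.

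If $\mu$ and $\nu$ are null-homotopic in $E$ and $t\in\pi_1(E)$ is the class of a section of $\partial E$, then $\lambda(f_\mu,f_\nu)$ is a unit multiple of $t-w$.
\end{lemma}

\begin{proof}
Take two copies of $D^2\times D^2$. Join their faces $S^1\times D^2$ by $I\times S^1\times D^2$, and their faces $D^2\times S^1$ by $I\times D^2\times S^1$. Use $\rho_w$ for one of the four gluings and the identity for the others. The result is a plumbing, at two points, of two spheres of square zero. Let $f_\mu$ be the sphere containing the disks $D^2\times\{0\}$, and let $f_\nu$ be the other. The boundary is $\partial\mathcal N_w$, and we define $E^*$ by attaching this plumbing to $E$.

Surgery on $f_\mu$ turns the plumbing into the union of $D^3\times S^1$ and $I\times D^2\times S^1$. This is the mapping torus of $D^2\times S^1$, so we obtain $E(\mu)$. The statement for $f_\nu$ is symmetric. The two intersection points have opposite signs if $w=1$ and equal signs if $w=-1$, and their group elements differ by $t$.
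\end{proof}

\begin{lemma}\label{spin}
Suppose that the projection $\partial E\to S^1$ extends over $E$. Then every spin structure on $E$ extends over $E(\mu)$ or over $E(\nu)$. In particular, $E$ is non-spin if $16\nmid\sigma(E(\nu))$.
\end{lemma}

\begin{proof}
The fiber of $\partial E$ bounds a regular level set of the extension. Its induced spin structure therefore has Arf invariant zero, and so it bounds on $\mu$ or on $\nu$. The corresponding filling consists of a 2-handle along that curve, with the product framing, and of handles of higher index. The last claim is Rokhlin's theorem.
\end{proof}

\section{A partial fiber sum.}\label{partial}

\subsection{The model}
The surface
\[R=\{\zeta\in\C^*: 1\leq|\zeta-\zeta^{-1}|\leq3\}\]
is a sphere with four holes. Its boundary circles $g_1,g_2,g_3,g_4$ surround $0,\infty,1,-1$, in this order. The free involution $\iota(\zeta)=-\zeta$ preserves $g_1$ and $g_2$ and exchanges $g_3$ and $g_4$. The map
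\[\theta=\arg(\zeta-\zeta^{-1})\colon R\to S^1=\R/2\pi\Z\]
satisfies $\theta\circ\iota=\theta+\pi$. It restricts to a diffeomorphism on each $g_i$, which preserves the boundary orientation for $i=1,2$ and reverses it for $i=3,4$.

Let $\delta\subset R$ be the band sum of $g_1$ and $g_3$ along the arc $R\cap(0,1)$. Then $\delta'=\iota(\delta)$ is a band sum of $g_1$ and $g_4$. After an isotopy, $\delta$ and $\delta'$ meet in two points.

For $z\in\C$ write $z^2=r+iq$, and let $O$ be the octagon $\{|r|\leq1,\ |q|\leq1\}$. Let $o_1,o_2$ be its sides $r=1$, which cross the positive and the negative real axis. Let $o_3,o_4$ be its sides $r=-1$, which cross the positive and the negative imaginary axis. Define a 3-manifold
\[W=(R\times[-1,1])\cup(S^1\times O)\]
by identifying $g_i\times[-1,1]$ with $S^1\times o_i$, so that $\theta$ is the coordinate on $S^1$ and $q$ is the coordinate on $[-1,1]$. Thus $\theta$ and $q$ are defined on all of $W$.

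Extend $r$ to a collar of $\partial R$ as $4-|\zeta-\zeta^{-1}|$ near $g_1\cup g_2$, and as $-|\zeta-\zeta^{-1}|$ near $g_3\cup g_4$. This fixes the smooth structure of $W$. The form $d\theta\wedge dr$ is positive on the whole collar, so it extends to an $\iota$-invariant area form on $R$. Let $\beta$ be the closed 2-form on $W$ given by this area form on $R\times[-1,1]$ and by $d\theta\wedge dr$ on $S^1\times O$.

The boundary component $\Sigma=\{q=1\}$, oriented by $\beta$, has genus two. It consists of $R$, an annulus joining $g_1$ to $g_3$, and an annulus joining $g_2$ to $g_4$. Let $c$ and $d$ be the central circles of these annuli, oriented by $\theta$. The curve $\delta$ separates $c$ from $d$, and $[\delta']=\pm(c-d)$ in $H_1(\Sigma)$.

Let $\varphi$ be the coordinate on the first factor of $S^1\times W$. The formulas
\[\tau(\varphi,\zeta,q)=(-\varphi,-\zeta,-q),\qquad \tau(\varphi,\theta,z)=(-\varphi,\theta+\pi,\bar z)\]
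define a free orientation-preserving involution of $S^1\times W$, which exchanges the two boundary components. We regard curves on $\Sigma$ as curves on $\{\varphi=0\}\times\Sigma$.

\begin{definition}
A \emph{block} is a compact connected 4-manifold $V$ with $\partial V=S^1\times\Sigma$ such that $\theta$ extends to a map $V\to S^1$ that induces an isomorphism $\pi_1(V)/\nc{\delta'}\to\Z$. The block is \emph{collapsing} if $\delta$ is null-homotopic in $V$.
\end{definition}

Given blocks $V$ and $V'$, set
\[B(V,V')=V\cup(S^1\times W)\cup_\tau V',\qquad A(V)=B(V,V)/\tau,\]
where $\tau$ is extended so as to exchange the two copies of $V$. We have $\chi(B(V,V'))=\chi(V)+\chi(V')$ and $\chi(A(V))=\chi(V)$, and the same formulas hold for the signature.

Let $F$ be the surface $\{z=0\}$ in either manifold. In $B(V,V')$ it is a torus with neighbourhood $\mathcal N_1$, fibered by $\theta$. In $A(V)$ it is a Klein bottle with neighbourhood $\mathcal N_{-1}$, fibered by $\theta\bmod\pi$. In both cases $\mu$ is the $\varphi$-circle.

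\subsection{The fundamental group}

\begin{proposition}\label{group}
Let $V$ be collapsing, and let $E$ be the exterior of $F$ in $B(V,V')$ or in $A(V)$. The projection $\partial E\to S^1$ extends to a map $E\to S^1$ that is an isomorphism on $\pi_1$. For $B(V,V')$ and arbitrary blocks, the same holds with $H_1$ in place of $\pi_1$.
\end{proposition}

\begin{proof}
Consider $B(V,V')$ first. Retracting $O\setminus\{0\}$ to $\partial O$ shows that $E$ is homotopy equivalent to the union of $V$ and $V'$ along $S^1\times R$. The gluing exchanges $\delta$ and $\delta'$.

Since $\delta$ dies in $V$, the curve $\delta'$ of $V'$ dies in $E$. So $\pi_1(V')$ has cyclic image. The curve $\delta$ of $V'$ is a commutator, hence it dies as well, and this is the curve $\delta'$ of $V$. The images of $\pi_1(V)$ and $\pi_1(V')$ are therefore both generated by $g_1$. The map $\theta$ extends over $E$ and has degree one on $g_1$, so it is an isomorphism on $\pi_1$. In homology $\delta$ vanishes without any hypothesis, which proves the last claim.

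If $V'=V$, choose the extension so that $\theta\circ\tau=\theta+\pi$. It descends to a map from the exterior in $A(V)$ to $\R/\pi\Z$. This map is an isomorphism on $\pi_1$, because its lift to the connected double covers is.
\end{proof}

\subsection{The symplectic form}
Suppose now that the blocks $V$ and $V'$ are the exteriors of symplectic surfaces of square zero in closed symplectic 4-manifolds $Z$ and $Z'$. The surfaces are framed and identified with $\Sigma$, preserving orientations. Write $B=B(V,V')$. The perturbation below is modelled on Gompf's perturbation of Lagrangian tori \cite[Lemma 1.6]{Gompf95}.

\begin{proposition}\label{form}
The manifold $B$ has a symplectic form for which $F$ is symplectic. On each block it can be taken arbitrarily close to a constant multiple of the given form. Given finitely many disjoint Lagrangian tori in the interiors of the blocks, each homologous in $B$ to $\pm F$, we can also make these tori symplectic.
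\end{proposition}

\begin{proof}
The closed form $\omega_0=dq\wedge d\varphi+\beta$ on $S^1\times W$ is $\tau$-invariant. It is non-degenerate away from $F$, because $(r,q)$ are local coordinates on $O\setminus\{0\}$. Near $q=1$ it is the product of an area form on $\Sigma$ and an area form on an annulus. After rescaling, the symplectic neighbourhood theorem gives the same description of the forms on $V$ and $V'$ near their boundaries. So $\omega_0$ extends over $B$.

By Proposition \ref{group}, the meridian of $F$ is null-homologous in its exterior. Hence $[F]\neq0$ in $H_2(B;\R)$. There is thus a closed 2-form $\eta$ on $B$ that equals $d\theta\wedge d\varphi$ on $T^2\times O$. Its integral over each of the given Lagrangian tori is non-zero. After adding exact forms supported near them, it restricts to an area form on each.

Let $\alpha$ be a non-negative 2-form on $O$ that is supported near $0$ and positive at $0$. Pull it back to $T^2\times O$, extend it by zero, and put
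\[\omega=\omega_0+\alpha+\varepsilon\eta.\]
On $T^2\times O$ we have $\omega_0\wedge\alpha=\omega_0\wedge\eta=0$, so
\[\omega\wedge\omega=2\,(dr\wedge dq+\varepsilon\alpha)\wedge d\theta\wedge d\varphi>0\]
for every $\varepsilon>0$. On the closure of the complement, $\omega=\omega_0+\varepsilon\eta$ is non-degenerate for small $\varepsilon$. On $F$ and on the given tori, $\omega$ restricts to $\varepsilon\eta$.
\end{proof}

Usher's theorem does not cover this gluing, so we prove minimality directly. Call a connected embedded surface $C\subset Z$ an \emph{adjoint surface} if $[C]=K_Z+[\Sigma]$ in real homology, the genus of $C$ equals $C^2$, and $C$ meets $\Sigma$ transversely in exactly two points.

\begin{proposition}\label{minimal}
We have $b_2^+(B)>1$. If $Z$ and $Z'$ contain adjoint surfaces, then $B$ is minimal.
\end{proposition}

\begin{proof}
Proposition \ref{group} gives $b_1(B)=1$. As $B$ is symplectic, $b_2^+(B)$ is positive and even.

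Each adjoint surface meets $\Sigma$ positively, since $K_Z\cdot\Sigma=2$. Move the intersection points into $R$, and join the two punctured surfaces by two annuli $S^1\times\{\mathrm{pt}\}\times[-1,1]$. This gives a connected surface $C\subset B$ with $C\cdot\Sigma=2$ and
\[C^2=(K_Z^2+4)+(K_{Z'}^2+4)=2\chi(B)+3\sigma(B)=K_B^2.\]
Moreover $C^2\geq0$, and $C$ has genus $C^2+1$.

The real class $K_B-C$ restricts to zero on both blocks, so it comes from $H_2(S^1\times W;\R)$. The manifold $W$ is homotopy equivalent to $R$ with its boundary attached to a circle, so $H_2(W;\R)$ is spanned by $\Sigma$. Thus
\[K_B=C+n\Sigma+\xi,\]
where $\xi$ is a combination of tori $S^1\times\gamma$ for loops $\gamma\subset W$. Such tori can be made disjoint from $C$, from $\Sigma$ and from each other. Squaring gives $K_B^2=C^2+4n$, so $n=0$.

Suppose that $e$ is the class of a symplectic $(-1)$-sphere. By Theorem \ref{tools}(3), both $K_B$ and $K_B-2e$ vanish on tori of square zero. Hence $e\cdot\xi=0$ and $e\cdot C=e\cdot K_B=-1$. It follows that $(K_B-2e)\cdot C=C^2+2$. The adjunction inequality for $C$ then reads $2C^2\geq2C^2+2$, a contradiction.
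\end{proof}

\section{Building blocks.}\label{blocks}

We use five symplectic 4-manifolds $Z_0,\dots,Z_4$, with $\chi(Z_m)=m$ and $\sigma(Z_m)=-m$. Each contains a symplectic surface of genus two and square zero. These pairs, or close variants, are familiar from \cite{Akhmedov,AP1,AP2,BK}. In particular $Z_0$ appears in \cite{Akhmedov}, and the braided torus in $Z_1$ is due to Akhmedov-Park \cite{AP2}.

Let $T_0$ be a punctured torus, based on its boundary, with standard generators $u_1,u_2$. The monodromy $\phi$ of a trefoil acts by
\[\phi(u_1)=u_2^{-1},\qquad\phi(u_2)=u_2u_1.\]
Let $P$ be the product of a circle $s$ with the 0-surgery on this trefoil, and let $y$ be the meridian of the knot. Then $P$ is a symplectic torus bundle over a torus. Its fiber $T$ and its section $S=s\times y$ are symplectic tori of square zero that span $H_2(P;\R)$, so $K_P=0$ over $\R$. We have $\pi_1(P)=\langle s\rangle\times(\Z^2\rtimes_\phi\langle y\rangle)$, and $\phi-1$ is invertible on $\Z^2$. Consequently
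\begin{equation}\label{conj}
\text{every loop homologous to $y$ is conjugate to $y$, and }\pi_1(P)/\nc{y}=\langle s\rangle.
\end{equation}
The exterior $P_0$ of $S\cup T$ is a $T_0$-bundle over a punctured torus, with
\begin{equation}\label{P0}
\pi_1(P_0)=\langle s,y,u_1,u_2\mid [s,u_i]=1,\ yu_iy^{-1}=\phi(u_i)\rangle.
\end{equation}
The meridians of $S$ and $T$ are $[u_1,u_2]$ and $[s,y]$, up to orientation.

\begin{itemize}
\item $Z_0$ is the symplectic sum of two copies of $P$ along the fiber of the first and the section of the second. The loops $u_1,u_2$ of the first copy are matched with $y,s$ of the second. The surface is the union of the punctured section of the first copy and a punctured fiber of the second \cite[Theorem 1.4]{Gompf95}.
\item $Z_1=P\cs\CPbar$. In a neighbourhood $S^1\times S^1\times D^2$ of $T$, take the symplectic torus $T_2=\{(\xi_1,\xi_2,z):4z^2=\xi_1\}$. It meets $S$ positively in two points. Smooth one of them and blow up the other.
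\item $Z_2=P\cs2\CPbar$. Smooth $S\cup T$ and blow up two points on the result.
\item $Z_3=\mathrm{Sym}^2(\mathcal C)\cs3\CPbar$, for an elliptic curve $\mathcal C$. The tori $S_x=\{\{x,x'\}:x'\in\mathcal C\}$ are sections of square one of the ruling given by addition. For $\epsilon\in\mathcal C$ of order two, the torus $T'=\{\{x,x+\epsilon\}:x\in\mathcal C\}$ is an unramified bisection of square zero that meets each $S_x$ once. Smooth $S_0\cup T'$ and blow up three points on the result.
\item $Z_4=(T^2\times S^2)\cs4\CPbar$. Smooth the union of two tori $T^2\times\{\mathrm{pt}\}$ and one sphere $\{\mathrm{pt}\}\times S^2$, and blow up four points on the result.
\end{itemize}

\begin{proposition}\label{five}
Each $Z_m$ contains an adjoint surface. The genus two surface can be framed and identified with $\Sigma$ so that its exterior $V_m$ is a block, which is collapsing if $m\geq1$.
\end{proposition}

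\begin{proof}
The adjunction formula determines the canonical classes. For $m=0,1,2$, the class $K_{Z_m}$ is represented by two parallel copies of $T$, by one exceptional sphere, and by two exceptional spheres, respectively. Smoothing their union with a parallel copy of $\Sigma$ gives a surface whose genus and square are both $4-m$. For $m=3$ an adjoint surface is a generic $S_x$, and for $m=4$ it is a generic $\{\mathrm{pt}\}\times S^2$.

To see that $V_m$ is a block, it suffices to show that $\pi_1(V_m)/\nc{\delta'}$ is infinite cyclic, generated by $d$, and that the meridian $\mu$ is trivial in it. Indeed, the resulting homomorphism $H_1(\Sigma)\to\Z$ then agrees with $\theta$ on $c$ and $d$. We can make it agree with $\theta$ on their dual curves by changing the identification by Dehn twists along $c$ and $d$. These twists fix $\delta$ and $\delta'$.

For $m\geq2$ an exceptional sphere meets $\Sigma$ once, so $\mu=1$ and $\pi_1(V_m)=\pi_1(Z_m)$. For $m=3,4$ this group is $\Z^2$. Choose $c$ and $d$ in the two torus summands of the surface so that they form a basis of $\Z^2$. This settles these two cases.

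For $m\leq2$, the surface is the union of the punctured section, with generators $s,y$, and of another punctured torus, with generators $x_1,x_2$. The loops $x_i$ are null-homologous in $Z_m$. Use a framing that agrees with the one from $P_0$ on the punctured section, and on both halves if $m=0$. The band sum of $y$ and $x_1$ at the base point is a simple closed curve $yx_1^{\pm1}$ that meets $s$ once. The exterior of these two curves is a punctured torus, and it contains a simple closed curve in one of the classes $s\pm x_2$.

On the model surface, choose a curve $c^*$ on the same side of $\delta$ as $c$ that meets $\delta'$ once. The curve $d$ misses $c^*\cup\delta'$. So there is an orientation-preserving identification under which, as unoriented curves,
\begin{equation}\label{curves}
c^*=s,\qquad \delta'=yx_1^{\pm1},\qquad [d]=s\pm x_2.
\end{equation}
The curve $\delta$ is then conjugate to a commutator one of whose entries is $s$. Hence it dies whenever $s$ is central. Together with \eqref{conj}, this settles $m=2$.

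Let $m=1$. The complement of $S\cup T_2$ is homotopy equivalent to the union of $P_0$ and a bundle over $T_0$ whose fiber is a twice punctured disk. Its group is generated by \eqref{P0} and two positive meridians $\mu_1,\mu_2$ of $T_2$. Here $[s,y]=(\mu_1\mu_2)^{\pm1}$, and each $u_i$ normalizes $\langle\mu_1,\mu_2\rangle$. The positive meridian $\mu=[u_1,u_2]^{\pm1}$ of $S$ commutes with $\mu_1$ and $\mu_2$. Smoothing one intersection point imposes $\mu_1=\mu$, and blowing up the other imposes $\mu_2=\mu^{-1}$. So in $\pi_1(V_1)$ the element $s$ is central, and $\langle\mu\rangle$ is a normal subgroup with quotient $\pi_1(P)$. By \eqref{conj}, the group $\pi_1(V_1)/\nc{\delta'}$ is generated by $s$ and $\mu$. It is therefore abelian, the commutator $\mu$ is trivial in it, and it equals $\langle s\rangle\cong\Z$.

Let $m=0$. The exterior $V_0$ is a union of two copies of $P_0$. Its group is obtained from \eqref{P0} by adding $x_1,x_2$ and the relations
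\begin{equation}\label{V0}
[u_2,x_i]=1,\qquad u_1x_iu_1^{-1}=\phi(x_i),\qquad [s,y]=[x_1,x_2]^{\pm1}.
\end{equation}
If $yx_1^{\pm1}=1$, then $y$ commutes with $u_2$, so $u_2=u_2u_1$ and $u_1=1$. The relations now give $u_2=x_1=x_2=1$, and hence $y=1$. What remains is $\langle s\rangle\cong\Z$.
\end{proof}

Blocks can be enlarged. Given a block $V$, remove a neighbourhood of a copy of $\Sigma$ from a collar of $\partial V$, and glue in $V_0$, respecting parametrizations and framings. The new fundamental group is the pushout of $\pi_1(V)$ and $\pi_1(V_0)$ over $\pi_1(\Sigma)$. Modulo $\delta'$, both groups become the quotient of $\pi_1(\Sigma)$ defined by $\theta$. So the result is a block, and it is collapsing if $V$ is. This \emph{enlargement} is a fiber sum with $Z_0$. It raises $\chi$ by four and preserves $\sigma$. We write $V_{m,h}\subset Z_{m,h}$ for the result of $h$ enlargements of $V_m\subset Z_m$.

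\section{A construction of irreducible 4-manifolds.}\label{construction}

\subsection{Marked 4-manifolds}

\begin{definition}
A \emph{marked 4-manifold} of sign $w$ is a closed odd 4-manifold $X=E\cup\mathcal N_w$ with the following properties.
\begin{enumerate}
\item The projection $\partial E\to S^1$ extends to a map $E\to S^1$ that is an isomorphism on $\pi_1$.
\item Let $\widehat X$ be $X$ if $w=1$, and its connected double cover if $w=-1$. Then $\widehat X$ is minimal symplectic, and the preimage of the core $F$ of $\mathcal N_w$ is a symplectic torus.
\end{enumerate}
Its \emph{type} is $(b_2^+(X),b_2^-(X))$. We write $X_\mu=E(\mu)$.
\end{definition}

Since $b_1(\widehat X)=1$, the number $b_2^+(\widehat X)$ is even and at least two. Let $t$ generate $\pi_1(X)=\Z$. For small $\varepsilon>0$, the circle $S^1\times\{\varepsilon\}$ sweeps out a parallel copy $F'$ of $F$, with neighbourhood $\mathcal N_w$. The circle $S^1\times\{i\varepsilon\}$ sweeps out a torus $U$, with neighbourhood $\mathcal N_1$. If $w=-1$, then $U$ runs twice around the mapping torus. The preimages of $F'$ and $U$ in $\widehat X$ consist of symplectic tori parallel to the preimage of $F$.

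We shall replace a neighbourhood of $U$ or of $F'$ by a manifold $E_1$, and then shrink $\mathcal N_w$ so that it misses $E_1$. The gluing respects the torus bundles and, up to sign, the curves $\mu$ and $\nu$. There are three choices.

\begin{enumerate}
\item[(a)] Along $U$, insert the exterior $E_1$ of a marked 4-manifold of sign $1$ whose signature is not divisible by $16$.
\item[(b)] Along $U$, insert the product of a circle with the exterior of a non-trivial fibered knot. The meridian of the knot is $\mu$ and its longitude is $\nu$. This is knot surgery \cite{FS98}.
\item[(c)] Along $F'$, insert the following manifold. Let
\[H=(\R/\Z)^2\times\R\,\big/\,(x,h,\psi+1)\sim(x+h,h,\psi),\]
and let $H_0$ be the exterior of the section $\sigma_0=\{x=h=0\}$. Let $\mu$ be the push-off of $\sigma_0$ in the $x$-direction, and let $\nu$ be its meridian. The involution $(x,h,\psi)\mapsto(-x,h,-\psi)$ acts near $\sigma_0$ as $\rho_{-1}$. Take $E_1=S^1\times H_0$ if $w=1$, and the mapping torus of this involution of $H_0$ if $w=-1$.
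\end{enumerate}

\begin{lemma}\label{insert}
In case \textup{(a)} the result is marked, and its type is the sum of the two types. In case \textup{(b)} it is marked and has the type of $X$.

In case \textup{(c)} the result $X'=E'\cup\mathcal N_w$ is odd and has the Euler characteristic and signature of $X$. We have $\pi_1(E')=\pi_1(X')=\langle t,h\rangle\cong\Z^2$, and $\mu,\nu$ are null-homotopic in $E'$. The connected cover $\widehat X'$ defined by the character $t\mapsto w$, $h\mapsto1$ is minimal symplectic.
\end{lemma}

\begin{proof}
The curve $\mu$ on $\partial E_1$ is homotopic into the original $E$, where it dies. In (a) and (b), the group $\pi_1(E_1)/\nc{\mu}$ is infinite cyclic, generated by a section of $\partial E_1$. In (c), the manifold $H_0$ is a $T_0$-bundle whose monodromy is one Dehn twist, so $\pi_1(H_0)/\nc{\mu}=\langle h\rangle$. The involution preserves $h$, so $\pi_1(E_1)/\nc{\mu}=\Z^2$. In all cases $\nu$ is trivial in this quotient. The claims about fundamental groups follow from the Seifert-van Kampen theorem. The characteristic numbers follow by additivity.

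The effect on $\widehat X$ is one or two fiber sums along symplectic tori. The other summand is a minimal symplectic manifold with $b_2^+>1$ in (a). In (b) and (c) it is the product of a circle with an aspherical fibered 3-manifold. So Theorem \ref{tools}(1) applies.

In (a), the result is non-spin because $E_1$ is non-spin by Lemma \ref{spin}. In (b) and (c), take an odd sphere in $X$ transverse to $U$ or $F'$, and replace its normal disks by fiber surfaces of the knot exterior or of $H_0$. This does not change the square. In (c), null-homotopic curves cut the new surface into pieces with cyclic image in $\Z^2$. Its class therefore maps to zero in $H_2(\Z^2)$, and so it is spherical.
\end{proof}

\subsection{Realizing the types}
The following result is needed only for signature zero.

\begin{theorem}[Baykur \cite{Baykur}]\label{baykur}
There are minimal symplectic 4-manifolds $\Omega$ and $\Omega'$, homeomorphic to $\#_3(S^2\times S^2)$ and to $Y_{3,3}$ respectively, each containing a symplectic torus of square zero with simply connected complement.
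\end{theorem}

\begin{theorem}\label{geography}
There is a marked 4-manifold of type $(a,b)$ and sign $(-1)^a$ whenever $1\leq a<b\leq5a$ or $a=b\geq4$.
\end{theorem}

\begin{proof}
By Propositions \ref{form}, \ref{minimal} and \ref{five}, every $B(V_m,V_{m'})$ is minimal symplectic. The torus $F$ and finitely many parallel copies of $\Sigma$ in the blocks can be taken to be symplectic. The manifold $Z_0$ is minimal by Theorem \ref{tools}(1). It is not an $S^2$-bundle, since it has $b_1=2$ and non-abelian fundamental group. So enlarging the blocks preserves these properties.

\emph{Negative signature.} Let $1\leq m\leq4$, $0\leq m'\leq4$ and $h\geq0$. The manifolds
\begin{equation}\label{basic}
A(V_{m,h})\qquad\text{and}\qquad B(V_{m,h},V_{m'})
\end{equation}
are non-spin by Rokhlin's theorem, so they are marked by Proposition \ref{group}. The first has $a=2h+1$ and $b-a=m$. The second has $a=2h+2$ and $b-a=m+m'$. This covers all the cases with $a\leq2$ or $b-a=1$.

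If $a\geq3$ and $2\leq b-a\leq4a$, write $b-a=n+n'$ with $1\leq n\leq4(a-2)$ and $1\leq n'\leq8$. By induction there is a marked manifold of type $(a-2,a-2+n)$. Apply operation (a) to it, using a manifold \eqref{basic} of type $(2,2+n')$.

\emph{The case $a=b\geq5$.} Push the torus $S^1\times x_2\subset\partial V_0$ inward to a Lagrangian torus $L$. The torus $S^1\times s$ bounds $T_0\times s$ in $V_0$. By \eqref{curves}, $L$ is therefore homologous to $\pm S^1\times d$, and so to $\pm F$ in $B(V_0,V_0)$. Proposition \ref{form} makes both copies of $L$ symplectic.

Form the fiber sum of $V_0$ with $\Omega$ along $L$. This divides $\pi_1(V_0)$ by $\mu$ and $x_2$, which already die modulo $\delta'$. By \eqref{V0} we get $x_1=1$, and $s$ becomes central. The result is therefore a collapsing block. Enlarge it $h$ times to obtain $V$. Then $A(V)$ and $B(V,V_0)$ satisfy conditions (1) and (2) for a marked manifold, and they have $a=b=2h+5$ and $a=b=2h+6$.

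It remains to make them non-spin. Let $X_0$ be the closed manifold before the sum with $\Omega$. A spin structure on the sum restricts to the unique one on the torus exterior in $\Omega$, which extends over $\Omega$. So it bounds on the meridian and comes from a spin structure on $X_0$. All spin structures on $X_0$ agree near $L$, since $H_1(L)\to H_1(X_0)$ is zero. Twisting the identification of the normal bundles once along a circle of $L$ changes the spin structure induced from $\Omega$. So at least one of these two gluings is non-spin.

\emph{The case $a=b=4$.} Sum $\Omega'$ with $S^1\times H$ along the symplectic torus $S^1\times\sigma_0$. The result is non-spin, by the argument used for (c) in Lemma \ref{insert}. Let $\gamma=\{x=\frac12,\psi=0\}\subset H$ and $F=S^1\times\gamma$. This torus is Lagrangian in $S^1\times H$, and it meets the torus $\{\mathrm{pt}\}\times\{h=0\}$ once. So it can be made symplectic before summing \cite[Lemma 1.6]{Gompf95}.

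The group of its exterior in the sum is $\pi_1(H\setminus\gamma)/\nc{\sigma_0}$. The torus $\{h=0\}$ contains $\sigma_0$, so the meridian of $\gamma$ is a commutator with $\sigma_0$ and dies. The group is thus $\pi_1(H)/\nc{\sigma_0}=\Z$, generated by $\gamma$. Hence $F$ marks the sum.
\end{proof}

\section{Stabilization.}\label{stab}

For the manifold $X'$ obtained from operation (c), we write $X'_\mu=E'(\mu)$.

\begin{lemma}\label{once}
Let $X$ be marked, or obtained from a marked manifold by operation \textup{(c)}. Then $X\cs(S^2\times S^2)\cong X_\mu\cs Y_{1,1}$.
\end{lemma}

\begin{proof}
Both loops in Lemma \ref{twin} are null-homotopic. Since $X$ is odd, $E^*\cong X\cs(S^2\times S^2)$. Also $E^*$ is the sum of $X_\mu$ with an $S^2$-bundle over $S^2$. If $X_\mu$ is odd, either bundle gives the same result. Otherwise the bundle must be the twisted one, since $E^*$ is odd.
\end{proof}

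\begin{lemma}\label{mufill}
Each of the operations \textup{(a)}, \textup{(b)}, \textup{(c)} replaces $X_\mu$ by a circle sum $X_\mu\cs_{S^1}E_1(\mu)$. The core of the filling is unchanged outside a neighbourhood of the loop in $X_\mu$. The loop in $E_1(\mu)$ is homotopic to a section of $\partial E_1$, and in case \textup{(c)} the loop in $X_\mu$ generates $\pi_1(X_\mu)$. In particular, operation \textup{(b)} does not change the diffeomorphism type of $X_\mu$.
\end{lemma}

\begin{proof}
In $X_\mu$, the circle that sweeps out $U$ or $F'$ bounds a meridian disk of a solid torus of the filling. So it is an unknot in a 3-ball, with longitude $\mu$. These balls sweep out a neighbourhood of a loop. The exterior of the unknot in the ball is a solid torus with meridian $\mu$, minus a ball. Attaching $E_1$ thus replaces the neighbourhood of the loop by the exterior of a loop in $E_1(\mu)$. In case (b) we have $E_1(\mu)=S^1\times S^3$, and \eqref{circlesum} applies.
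\end{proof}

If $Z$ is a closed manifold in which the exterior of $\Sigma$ is a block, let $Z^\flat$ denote the result of surgery on $\delta'$ with either framing. Then $\pi_1(Z^\flat)=\Z$, generated by $c$.

\begin{lemma}\label{flat}
For $1\leq m\leq4$ and $h\geq0$, the manifolds
\[Z_m^\flat,\qquad Z_0^\flat\cs Y_{1,2},\qquad Z_{m,h}^\flat\cs Y_{1,1}\]
are standard.
\end{lemma}

\begin{proof}
The manifold $Z_m$ is diffeomorphic to a blow-up of $S^1\times S^3_0(\kappa)$, where $\kappa$ is the trefoil or the unknot. We may take $\delta'$ to be the central circle of the surgery solid torus. This follows from \eqref{conj} in the first case, and from the action of $SL_2(\Z)$ on $T^2\times S^2$ in the second. By Lemma \ref{twin}, surgery on this circle has the same result as surgery on the null-homotopic loop $\kappa\subset S^1\times S^3$. The blow-ups make the framings immaterial. Hence $Z_m^\flat\cong Y_{1,m+1}\cs(S^1\times S^3)$.

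The manifold $Z_0$ is obtained from $P$ by knot surgery with the trefoil. Let $\gamma$ be a crossing circle, of linking number zero, on which $\pm1$-surgery unknots the trefoil. The knot group dies in $Z_0^\flat$. So $Z_0^\flat\cs Y_{1,2}$ is the result of surgery on $\gamma$ and $\delta'$ in $Z_0\cs\CPbar$. Perform the surgery on $\gamma$ first. By Lemma \ref{twin} it has the same result as surgery on the dual circle in $P\cs\CPbar$. That circle is null-homologous in the exterior of the unknot, hence null-homotopic. We obtain $P\cs Y_{1,2}$, in which $\delta'$ is homologous to $y$. Now the previous paragraph applies.

For the last manifold we use induction on $h$. Write $Z_{m,h}$ as the fiber sum of $Z=Z_{m,h-1}$ and $Z_0$. Let $\Sigma_0$ be $\Sigma$ minus a disk. Attach $D^2\times\Sigma_0\times I$ to $(Z\sqcup Z_0)\times I$ along the two copies of $D^2\times\Sigma_0$. The new boundary is $Z_{m,h}$ surgered along a meridian of $\Sigma$; cf.\ \cite{Gompf91}. The attached piece consists of one 1-handle and four 2-handles, which identify the two copies of a free basis of $\pi_1(\Sigma_0)$. Choose a basis that contains $\delta'$ and $c$.

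After a further surgery on $\delta'\subset Z$, the 1-handle and the first two 2-handles produce $Z^\flat\cs_{S^1}Z_0^\flat$. The other two 2-handles are attached along null-homotopic loops, because $\theta$ agrees on the two sides. The meridian is null-homotopic in $Z_{m,h}^\flat$. These manifolds have fundamental group $\Z$ and signature $-m$, so they are odd. Therefore
\[Z_{m,h}^\flat\cs Y_{1,1}\cong(Z^\flat\cs_{S^1}Z_0^\flat)\cs Y_{2,2}.\]
The right-hand side is standard by induction, \eqref{circlesum} and the previous paragraph.
\end{proof}

\begin{proposition}\label{standard}
Let $X$ be the marked manifold of type $(a,b)$, with $a<b$, that was constructed in Theorem \ref{geography}. Then $X_\mu\cs Y_{1,1}$ is standard. If $a\leq2$, then $X_\mu$ itself is standard.
\end{proposition}

\begin{proof}
Let $X$ be one of the manifolds \eqref{basic}, and put $Z=Z_{m,h}$ and $Z'=Z_{m'}$. Remove a neighbourhood of $\{z=0\}$ from $W$. What is left is a regular neighbourhood of $\partial W\cup(R\times[-1,1])$. Fill in the $\varphi$-circles over it by disks, and attach the result to $(Z\sqcup Z')\times I$. This gives a cobordism from $Z\sqcup Z'$ to $B(V_{m,h},V_{m'})_\mu$. Likewise, after dividing by $\tau$, we get a cobordism from $Z$ to $A(V_{m,h})_\mu$.

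These cobordisms have one $(i+1)$-handle for each $i$-handle of $R$, respectively of $R/\iota$. So there is one 1-handle, and one 2-handle for each element of a free basis of $\pi_1(R)$, respectively of $\pi_1(R/\iota)$. Any basis may be used, since Nielsen moves are realized by handle slides.

In the first case use the basis $\delta,\delta',g_1$. The surgery loops in $Z\cs Z'$ equate, up to conjugation, $\delta\subset Z$ with $\delta'\subset Z'$, then $\delta'\subset Z$ with $\delta\subset Z'$, and finally the two copies of $c$. As in Proposition \ref{group}, the first loop is homotopic to $\delta'\subset Z'$. After surgery on it, the second is homotopic to $\delta'\subset Z$. Hence $X_\mu\cong Z^\flat\cs_{S^1}Z'^\flat$. Both claims follow from Lemma \ref{flat} and \eqref{circlesum}. When $m'=0$, the summand $Y_{1,2}$ needed for $Z_0^\flat$ is supplied by the standard manifold $Z^\flat$ if $h=0$, and by $Z^\flat\cs Y_{1,1}$ in general.

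In the second case use the basis formed by $g_1/\iota$ and the image of $\delta$. The surgery loop in $Z\cs(S^1\times S^3)$ that corresponds to $\delta$ equates conjugates of $\delta$ and $\delta'$, so it is homotopic to $\delta'$. The other loop is $t^2c^{-1}$, where $t$ is a generator that runs once over the 1-handle. Thus $X_\mu$ is obtained from $Z^\flat\cs(S^1\times S^3)$ by surgery on $t^2c^{-1}$. When $Z^\flat$ or $Z^\flat\cs Y_{1,1}$ is standard, this loop runs once over the 1-handle that carries $c$, and cancels it. Both claims again follow from Lemma \ref{flat}.

The remaining manifolds have $a\geq3$. They are built by operation (a), with $E_1(\mu)$ standard. So Lemma \ref{mufill} and \eqref{circlesum} complete the proof by induction.
\end{proof}

\section{Topological prototypes.}\label{proto}

We now transfer the equivariant intersection form from $X_\mu$ to $X$. Let $E$ have boundary $\partial\mathcal N_w$ and fundamental group $\Z$ or $\Z^2$, and suppose that $\mu$ and $\nu$ are null-homotopic in $E$. By Lemma \ref{twin}, there is an orthogonal splitting
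\[L(E^*)=L(E(\mu))\oplus\langle f_\mu,f_\mu^*\rangle,\qquad\lambda(f_\mu,f_\mu^*)=1,\]
and $L(E(\nu))\cong f_\nu^\perp/f_\nu$. For $x\in L(E(\mu))$, put
\[\ell(x)=\lambda(x,f_\nu)\in\Lambda/(t-w).\]
This is the equivariant intersection number of a sphere representing $x$ with the core of the filling.

\begin{lemma}\label{transfer}
Suppose that $L(E(\mu))=Q\otimes\Lambda$, and that some primitive $v\in Q$ satisfies $v^2=0$ and $\ell(v)=1$. Then $L(E(\nu))\cong Q'\otimes\Lambda$, where $Q'$ has the rank and the signature of $Q$.
\end{lemma}

\begin{proof}
Since $\lambda(f_\mu,f_\nu)$ generates the ideal $(t-w)$, we can add a multiple of $f_\mu$ to $v$ and obtain an isotropic vector $v_0$ with $\lambda(v_0,f_\nu)=1$. Then $v_0$ and $f_\nu$ span a hyperbolic plane. Its orthogonal complement is isometric both to $f_\nu^\perp/f_\nu$ and to $v_0^\perp/v_0$.

Write $Q=\langle v,v^*\rangle\oplus Q_1$ with $v\cdot v^*=1$. The vectors $v_0$ and $f_\mu$ are a basis of an isotropic direct summand of the non-singular form $\langle v,v^*,f_\mu,f_\mu^*\rangle$. It follows that
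\[v_0^\perp/v_0\cong(Q_1\otimes\Lambda)\oplus\begin{pmatrix}0&1\\1&\xi\end{pmatrix}\]
for some $\xi=\bar\xi\in\Lambda$. We can write $\xi=n+\xi'+\bar\xi'$ with $n\in\Z$ and $\xi'\in\Lambda$. A change of basis then replaces $\xi$ by $n$.
\end{proof}

\begin{theorem}\label{homeo}
Let $X$ be a marked 4-manifold of type $(a,b)$, with $a,b\geq1$, such that $L(X_\mu)$ is extended. Let $X'$ be obtained from $X$ by operation \textup{(c)}. Then $X$ is homeomorphic to $Y_{a,b}\cs(S^1\times S^3)$, and $X'$ is homeomorphic to $Y_{a,b}\cs(T^2\times S^2)$.
\end{theorem}

\begin{proof}
Write $L(X_\mu)=Q\otimes\Z[t^{\pm1}]$ and reduce modulo $t-w$. Then $f_\nu$ becomes orthogonal to $f_\mu$. So it equals $k+nf_\mu$, with $k\in Q$, $k^2=0$ and $n\in\Z$. The functional $\ell$ is pairing with $k$.

A meridian disk of the core and a null-homotopy of $\mu$ in $E$ form a sphere in $X_\mu$ that meets the core once. We can arrange that its square is even. If $E$ is non-spin, add an odd sphere in $E$ when necessary. If $E$ is spin, then $X_\mu$ is spin by Lemma \ref{spin}, because $X$ is not. The reductions at $t=1$ and $t=-1$ agree modulo two. So we obtain $v_1\in Q$ with $v_1\cdot k=1$ and $v_1^2$ even. The vector
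\[v=v_1-\tfrac12v_1^2\,k\]
satisfies the hypotheses of Lemma \ref{transfer}. Theorem \ref{class}(1) now identifies $X$.

By Lemma \ref{mufill}, $X'_\mu$ contains the exterior of a loop in $X_\mu$. Spheres representing a basis of $Q$ can be chosen in this exterior. They span a non-singular submodule $Q\otimes\Z[\Z^2]$ of $L(X'_\mu)$ of full rank. Its orthogonal complement is projective of rank zero, so $L(X'_\mu)=Q\otimes\Z[\Z^2]$. The spheres meet the core in the same points as before, so we still have $\ell(v)=1$. Apply Lemma \ref{transfer} and Theorem \ref{class}(1) once more.
\end{proof}

\section{Proof of Theorem \ref{main}.}\label{proof}

Reversing the orientation exchanges $a$ and $b$, so we may assume $a\leq b$. Let $X$ be the marked manifold of Theorem \ref{geography}. For $p\geq1$, let $M_p$ be obtained from $X$ by operation (b) with the $(2,2p+1)$ torus knot. Let $N_p$ be obtained from $M_p$ by operation (c). The two operations take place along disjoint surfaces, so $N_p$ is also the result of knot surgery on $X'$.

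\emph{Symplectic structures and irreducibility.} By Lemma \ref{insert}, the covers $\widehat M_p$ and $\widehat N_p$ are minimal symplectic. They have degree one if $a$ is even and degree two if $a$ is odd. In the latter case $\chi+\sigma=2a$ is not divisible by four, so $M_p$ and $N_p$ are not almost complex. The covers have free abelian fundamental group and $b_2^+>1$, so they are irreducible by Theorem \ref{tools}(2).

The groups $\Z$ and $\Z^2$ are not non-trivial free products. Hence any connected sum decomposition of $M_p$ or $N_p$ has a simply connected summand. This summand also splits off the cover, where the other summand has infinite fundamental group. So it is a homotopy sphere. This proves (1) and the last assertion of the theorem.

\emph{Homeomorphism types.} By Lemma \ref{mufill} we have $(M_p)_\mu\cong X_\mu$. The form $L(X_\mu)$ is extended, by Proposition \ref{standard} if $a\leq2$ and by Theorem \ref{class}(2) if $a\geq3$. Theorem \ref{homeo}, applied to $M_p$, gives (2).

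\emph{Stabilization.} The proof of Lemma \ref{mufill} also gives $(N_p)_\mu\cong X'_\mu$. By Lemma \ref{once},
\[M_p\cs(S^2\times S^2)\cong X_\mu\cs Y_{1,1},\qquad N_p\cs(S^2\times S^2)\cong X'_\mu\cs Y_{1,1}.\]
Neither right-hand side depends on $p$.

Let $a<b$. The first manifold is standard by Proposition \ref{standard}. By Lemma \ref{mufill} and \eqref{circlesum}, the second is $Y_{a+1,b+1}\cs E_1(\mu)$, with $E_1$ as in (c). Filling $H_0$ along $\mu$ gives the open book with page $T_0$ and monodromy a non-separating Dehn twist, which is $S^1\times S^2$. So $E_1(\mu)$ is the mapping torus of an orientation-preserving diffeomorphism of $S^1\times S^2$ that is trivial on $\pi_1$. By \cite{Gluck} it is an $S^2$-bundle over $T^2$. The two such bundles become diffeomorphic after one blow-up. This proves (3).

\emph{Infinitely many diffeomorphism types.} For a closed 4-manifold, consider its connected covers of degree at most two that have $b_2^+>1$. Let $D$ be the largest divisibility of a non-torsion difference of two basic classes on any of these covers. There are finitely many covers and finitely many basic classes, so $D$ is a finite diffeomorphism invariant.

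The Seiberg-Witten invariants of $\widehat X$ and $\widehat X'$ are non-zero by Theorem \ref{tools}(3). The covers $\widehat M_p$ and $\widehat N_p$ arise from them by one or two knot surgeries along parallel copies of a symplectic torus $T$. By Theorem \ref{tools}(4), each surgery multiplies the invariant by a Laurent polynomial of breadth $2p$ in $\exp(2T)$. Restricting to a coset of $2T\Z$ that contains a basic class, we find two basic classes that differ by $2nT$ with $n\geq2p$. Hence $D(M_p)\geq4p$ and $D(N_p)\geq4p$. After passing to a subsequence and renumbering, both families consist of pairwise non-diffeomorphic manifolds. \hfill$\square$

\end{document}
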